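\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[left=33mm,right=33mm,top=30mm,bottom=32mm]{geometry}
\usepackage{mathtools,amssymb,amsthm,microtype}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,breaklinks]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}

\def\le{\leqslant}
\def\ge{\geqslant}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt}

\newcommand{\R}{\mathbb R}
\newcommand{\Haus}{\mathcal H}
\newcommand{\Leb}{\mathcal L}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}

\title[Singular sets of contact type]{Singular sets of Hamilton--Jacobi equations of contact type:\\ spirals, volume, and the Li--Nirenberg problem}
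\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the size of the singular set for the Dirichlet problem $H(x,u,Du)=1$. Li and Nirenberg proved that it has finite $(n-1)$-dimensional measure when $H$ does not depend on $u$, and they left the general case open. We show that finiteness fails in every dimension $n\ge2$. For $u+\frac12|Du|^2=f$, with $f$ smooth and positive, the singular set can occupy any fraction less than one of the volume of a given smooth domain. For a suitable polynomial field $b$ on the ball, the solution of $\lambda u+\frac12|Du|^2+b\cdot Du=1$ is nondifferentiable on a set of infinite $(n-1)$-dimensional measure for all large $\lambda$. We also prove finiteness for Hamiltonians independent of $x$ in the degenerate case conjectured by Li and Nirenberg. The counterexamples come from the contact version of Arnaud's theorem. We follow an intrinsic singular characteristic for infinite time and show that it is asymptotic to an orbit of a prescribed vector field.
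\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain of class $C^{2,1}$. This paper concerns positive viscosity solutions of the contact Hamilton--Jacobi equation
\begin{equation}\label{HJ}\tag{HJ}
 \left\{\begin{array}{ll}
 H(x,u(x),Du(x))=1,& x\in\Omega,\\[2pt]
 u(x)=0,& x\in\partial\Omega.
 \end{array}\right.
\end{equation}
The Hamiltonian is smooth and satisfies the convexity conditions (H1)--(H3) of Section~\ref{sec:prelim}, which are called Situation~($*$) in \cite{LN}. We write $\Sing(u)$ for the set of points where $u$ is not differentiable. As in \cite{LN}, the \emph{singular set} $\Sigma(u)$ is the complement in $\Omega$ of the largest open set on which $u$ is locally $C^{1,1}$. It is relatively closed and contains $\Sing(u)$.

When $H=H(x,p)$, Li and Nirenberg \cite{LN} proved that
\begin{equation}\label{eq:finite}
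 \Haus^{n-1}(\Sigma(u))<\infty .
\end{equation}
They extended \eqref{eq:finite} to some Hamiltonians depending on $u$, for instance when the domain is narrow. In \cite[Section~1.4]{LN} they left three questions open.
\begin{enumerate}[label=\textup{(Q\arabic*)}]
\item Does \eqref{eq:finite} hold throughout Situation~($*$)?
\item For $H=\lambda u+h(x,p)$ they proved \eqref{eq:finite} when $\lambda>0$ is small. Does it hold when $\lambda$ is large?
\item Let $H=H(t,p)$ be independent of $x$. Let $\bar t>0$ solve $H(\bar t,0)=1$, and let $\hat t$ be the largest value of $t$ on $\{H=1\}$. They found a positive solution satisfying \eqref{eq:finite} when $\bar t<\hat t$. They conjectured the same for $\bar t=\hat t$, and noted that their method cannot work there.
\end{enumerate}
To our knowledge these questions have remained open. We answer (Q1) and (Q2) in the negative, and we prove the conjecture in (Q3).

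The estimate \eqref{eq:finite} is derived from the Lipschitz continuity of the cut time. This was proved by Itoh and Tanaka \cite{IT} for Riemannian distances and in \cite{LN} for Finsler distances. Castelpietra and Rifford \cite{CR} gave a Hamiltonian proof, and Metsch \cite{Metsch} recently obtained a Lorentzian version. Large singular sets are known to occur for rough boundaries: Mantegazza and Mennucci \cite{MM} found a convex $C^{1,1}$ curve whose distance function has a singular set of positive area. Our data are $C^\infty$ or polynomial. The set $\Sigma(u)$ should be distinguished from the variational cut locus, which need not be closed and is shown in \cite{CCHW} to be Lebesgue null.

Our main tool comes from the intrinsic theory of singularities. Arnaud \cite{Arnaud} identified the superdifferential graph of a semiconcave function with the image, under the Hamiltonian flow, of the gradient graph of its positive Lax--Oleinik regularization, whose $C^{1,1}$ regularity is due to Bernard \cite{Bernard}. Cannarsa and Cheng \cite{CC} used the maximizers of the positive problem to propagate singularities. Global propagation for discounted equations was studied in \cite{CHZ}, and limit sets of singular curves on the torus in \cite{CCC}. Cai, Cheng and Shi \cite{CCS} established Arnaud's theorem and the intrinsic construction for contact Hamiltonians. We use their description of one step of propagation: a singular point is joined to the next one by a true characteristic, whose terminal momentum is a supergradient of the solution.

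If $H$ does not depend on $u$, the solution increases at a definite rate along characteristics, so their lifetimes are bounded. A term $\lambda u$ allows infinite lifetimes, and it damps the momentum relative to a smooth reference solution. Along a singular curve the superdifferential can then shrink exponentially without ever reducing to a point. The description in \cite{CCS} turns this decay into a summable error in the position of the curve. The curve therefore has the limit set of an orbit of a smooth vector field, which we are free to choose.

\medskip
\noindent\textbf{Main results.}
\begin{itemize}
\item \emph{Shadowing of singular curves (Theorems~\ref{thm:shadow} and~\ref{thm:spiral}).} For a strongly discounted equation, a singular point in a trapping region of the drift generates a singular curve that is exponentially asymptotic to an orbit. In the plane, simple conditions on the drift force such a curve to spiral onto a given Jordan curve.

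\item \emph{Singular sets of almost full volume (Theorem~\ref{thm:volume}).} Let $\Omega\subset\R^n$ be any smooth bounded domain, and let $\lambda>0$ and $0<\eta<1$. There is a positive $f\in C^\infty(\overline\Omega)$ such that the solution of $\lambda u+\frac12|Du|^2=f$ with zero boundary values satisfies
\[
 \Leb^n(\Sigma(u))\ge(1-\eta)\Leb^n(\Omega).
\]
This answers (Q1).

\item \emph{Large discount factors (Theorem~\ref{thm:large}).} There is a polynomial vector field $b$ on $\R^n$ such that, for $H=\lambda u+\frac12|p|^2+b(x)\cdot p$ on the unit ball,
\[
 \Haus^{n-1}(\Sing(u))=\infty\qquad\text{for all large }\lambda .
\]
In the plane the same holds for a $C^1$-open set of fields. This answers (Q2).

\item \emph{Finite measure (Theorem~\ref{thm:finite}, Corollary~\ref{cor:conjecture}).} Suppose that a positive constant $\bar t$ solves the differential equation, and that the field $H_p(\cdot,\bar t,0)$ vanishes identically or is nontrapping. Then \eqref{HJ} has a positive solution satisfying \eqref{eq:finite}. This covers every $H$ independent of $x$ and answers (Q3).
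\end{itemize}

Several devices in the proofs are classical. Pulling back an approximate orbit by the flow is the usual construction of an asymptotic phase, as in \cite{BH}. Lemma~\ref{lem:first} is an exit argument in the manner of Wa\.zewski. Smooth functions with spiralling gradient lines are well known, see \cite{PdM}. Comparing a two-point function with the square of the separation, as in Appendix~\ref{app:A}, is familiar from noncollapsing estimates \cite{Andrews}.

Section~\ref{sec:prelim} fixes the hypotheses and recalls the variational facts that we need. In Section~\ref{sec:intrinsic} we construct the singular curves and determine their limit sets. The three questions are answered in Section~\ref{sec:LN}. Appendix~\ref{app:A} contains the cut time estimate used for (Q3), and Appendix~\ref{app:B} justifies the statements of Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

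\subsection{Hamiltonians and semiconcave functions}
Let $H(x,t,p)$ be smooth in a neighborhood of $\overline\Omega\times\R\times\R^n$, and put
\[
 V_x=\{(t,p):H(x,t,p)<1\},\qquad S_x=\{(t,p):H(x,t,p)=1\}.
\]
We assume the following for every $x\in\overline\Omega$, with constants independent of $x$.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $V_x$ is convex, and $S_x=\partial V_x$ is a smooth hypersurface with positive principal curvatures on which $D_{(t,p)}H\ne0$.
\item $V_x$ contains a fixed ball centered at the origin.
\item $V_x\subset\{(t,p):|p|\le k(C_1-t)\}$ for some $k,C_1>0$.
\end{enumerate}
Viscosity solutions depend on $H$ only through the sets $V_x$, so the condition $D_{(t,p)}H\ne0$ is a normalization.

Semiconcavity is always meant with a linear modulus. We use the following facts from \cite[Chapters~3 and~5]{CS}. If $v$ is locally semiconcave, then $D^+v(x)=\co D^*v(x)$, where $D^*v(x)$ is the set of reachable gradients. The graph of $D^+v$ is closed. The function $v$ is differentiable exactly where $D^+v$ is a singleton, and $Dv$ is continuous on that set. On a ball where $v$ has semiconcavity constant $C_0$,
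\begin{equation}\label{eq:monotone}
 (q_1-q_2)\cdot(y_1-y_2)\le C_0|y_1-y_2|^2\qquad\text{for }q_i\in D^+v(y_i).
\end{equation}
A function that is both semiconcave and semiconvex is $C^{1,1}$. If the Hamiltonian is convex in $p$, a locally semiconcave function that solves the equation almost everywhere is a viscosity solution.

\subsection{Discounted equations and calibrated curves}\label{subsec:discounted}
In this subsection and in Section~\ref{sec:intrinsic}, $\Omega$ is smooth. We consider
\begin{equation}\label{HJl}\tag{HJ$_\lambda$}
 \lambda u+\tfrac12|Du|^2+\beta(x)\cdot Du=f(x)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $\lambda>0$, the data $\beta$ and $f$ are smooth, and $f>0$ on $\overline\Omega$. This is \eqref{HJ} for
\[
 H=\lambda t+h(x,p),\qquad h(x,p)=\tfrac12|p|^2+\beta(x)\cdot p+1-f(x).
\]
Each $S_x$ is a paraboloid, and (H1)--(H3) hold.

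Let $b$ be a smooth compactly supported vector field on $\R^n$, with flow $\Phi^t$. We say that \eqref{HJl} \emph{has drift $b$} if the differential equation has a solution $U\in C^\infty(\overline\Omega)$ with $U\le1$ and $\beta+DU=b$ on $\overline\Omega$. No boundary condition is imposed on $U$. We shall use the two cases
\begin{align}
 &\beta=0,\qquad b=DU,\qquad f=\lambda U+\tfrac12|DU|^2,\qquad 0<U\le1,\label{eq:case-grad}\\
 &\beta=b,\qquad U=1/\lambda,\qquad f=1,\qquad \lambda\ge1.\label{eq:case-drift}
\end{align}
The difference $v=u-U$ has the same singularities as $u$, and it solves
\begin{equation}\label{eq:v}
 \lambda v+\tfrac12|Dv|^2+b\cdot Dv=0.
\end{equation}
By a \emph{characteristic} we mean a solution $(\xi,q)$ of the associated system
\begin{equation}\label{eq:Lie}\tag{Lie}
 \dot\xi=b(\xi)+q,\qquad \dot q=-\lambda q-Db(\xi)^Tq.
\end{equation}
It is the Euler--Lagrange system of $\int e^{\lambda s}\frac12|\dot\xi-b(\xi)|^2\,ds$, and its solutions are global.

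\begin{Pro}\label{prop:calibrated}
Problem \eqref{HJl} has a unique viscosity solution $u\in C(\overline\Omega)$. It is Lipschitz, positive in $\Omega$, and locally semiconcave in $\Omega$. Moreover, the following hold.
\begin{enumerate}
\item $u$ is smooth in a neighborhood of $\partial\Omega$ in $\overline\Omega$, and $\beta+Du$ points strictly into $\Omega$ along $\partial\Omega$.
\item Suppose that the problem has drift $b$. Let $x\in\Omega$, and let $(\gamma,q)$ be a characteristic with $\gamma(0)=x$ and $q(0)\in D^*v(x)$. Put $T=\sup\{t>0:\gamma([-t,0])\subset\Omega\}\le\infty$. Then $v$ is differentiable at $\gamma(s)$, with $Dv(\gamma(s))=q(s)$, for $-T<s<0$.
\end{enumerate}
\end{Pro}

These facts are standard, see Appendix~\ref{app:B}. We call the curve in (ii) a \emph{calibrated curve} ending at $x$, and $T$ its \emph{lifetime}.

\subsection{Arrival times}\label{subsec:arrival}
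Here $\Omega$ is only of class $C^{2,1}$. A \emph{family of norms} is a function $F(x,t,p)\ge0$ on $\R^n\times\R\times\R^n$ with the following properties. It is positively homogeneous of degree one in $p$. For $p\ne0$ it is smooth and positive, with $(F^2)_{pp}>0$. It equals $|p|$ when $(x,t)$ is outside a compact set. We do not assume that $F$ is even in $p$, or monotone or convex in $t$. The dual norm is
\[
 F^*(x,t,a)=\max\{p\cdot a:F(x,t,p)\le1\}.
\]
For a Lipschitz curve $\xi:[0,1]\to\R^n$, let $E_\xi(r)=z(1)$, where
\begin{equation}\label{eq:Cara}
 \dot z=F^*(\xi,z,\dot\xi),\qquad z(0)=r.
\end{equation}
The map $E_\xi$ is an increasing homeomorphism of $\R$, and it does not depend on the parametrization of $\xi$. The \emph{arrival time} is
\[
 w(x)=\inf\{E_\xi(0):\xi(0)\in\partial\Omega,\ \xi(1)=x\},\qquad x\in\R^n.
\]
Concatenation of curves gives the domination inequality
\begin{equation}\label{eq:domination}
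 w(\xi(1))\le E_\xi(w(\xi(0))).
\end{equation}
For $y\in\partial\Omega$ with inner unit normal $\nu(y)$, let $(X(t,y),P(t,y))$ solve
\begin{equation}\label{eq:XP}
 \dot X=F_p,\qquad \dot P=-F_x-F_tP,\qquad X(0,y)=y,\qquad P(0,y)=\frac{\nu(y)}{F(y,0,\nu(y))}.
\end{equation}
The derivatives of $F$ are evaluated at $(X,t,P)$. Along these curves $F(X,t,P)=1$ and $F^*(X,t,\dot X)=1$. The \emph{cut time} is
\[
 \tau(y)=\sup\{t\ge0:w(X(t,y))=t\}.
\]

\begin{Pro}\label{prop:arrival}
The arrival time is Lipschitz, vanishes exactly on $\partial\Omega$, and is a viscosity solution of $F(x,w,Dw)=1$ in $\Omega$. Moreover, the following hold.
\begin{enumerate}
\item Every $x\in\Omega$ equals $X(w(x),y)$ for some $y\in\partial\Omega$.
\item For $0<t\le\tau(y)$ one has $X(t,y)\in\Omega$ and $w(X(t,y))=t$.
\item There is $\varrho>0$ such that $\tau\ge3\varrho$, the function $w$ is $C^{2,1}$ on $\overline\Omega\cap\{w\le3\varrho\}$, and $Dw(X(t,y))=P(t,y)$ for $0<t<3\varrho$.
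\end{enumerate}
\end{Pro}

The proof is also in Appendix~\ref{app:B}.

\section{Intrinsic singular characteristics and their limit sets}\label{sec:intrinsic}

In this section \eqref{HJl} has drift $b$. We put $\kappa=\sup\|Db\|$, assume $\lambda>3\kappa$, and set
\[
 M=2\|b\|_\infty+\sqrt{2\lambda},\qquad \eps=\frac{M}{\lambda-2\kappa},\qquad
 \Omega_\eps=\{x\in\Omega:\dist(x,\partial\Omega)>\eps\}.
\]
Note that $\eps\to0$ as $\lambda\to\infty$. Since $u\ge0$ and $U\le1$, the subsolution inequality for \eqref{eq:v} gives $\frac12|q|^2+b\cdot q\le\lambda$ for every supergradient $q$. Hence
\begin{equation}\label{eq:M}
 |q|\le M\qquad\text{for all }x\in\Omega,\ q\in D^+v(x).
\end{equation}

\subsection{One step of propagation}
The next statement is the form that \cite[Theorems~3.2, 3.4 and~3.7]{CCS} take for our equation. Those theorems are stated for the Cauchy problem on a closed manifold, so we repeat their argument in the present setting.

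\begin{Pro}\label{prop:step}
For every compact $Q\subset\Omega$ there is $\delta>0$, with $e^{(\lambda+\kappa)\delta}\le2$, such that the following hold for $x\in Q$.
\begin{enumerate}
\item For $0<t\le\delta$ there is exactly one characteristic $(\xi,q)$ on $[0,t]$ with
\[
 \xi(0)=x,\qquad \xi(t)\in\Omega,\qquad q(t)\in D^+v(\xi(t)).
\]
It stays in $\Omega$ and satisfies $|q(s)|\le2|q(t)|$ on $[0,t]$.
\item The curve defined by $y^x(0)=x$ and $y^x(t)=\xi(t)$ is continuous on $[0,\delta]$.
\item If $x\in\Sing(u)$, then $y^x(t)\in\Sing(u)$ for $0\le t\le\delta$.
\end{enumerate}
\end{Pro}

\begin{proof}
Choose $r>0$ such that the closed $r$-neighborhood of $Q$ lies in $\Omega$. Extend $v$ to a bounded function on $\R^n$ with Lipschitz constant $\ell\ge M$. Take $\delta$ with $e^{(\lambda+\kappa)\delta}\le2$ and $(\|b\|_\infty+2\ell)\delta<r$. A characteristic on $[0,t]$ with $\xi(0)=x$ and $|q(t)|\le\ell$ then satisfies $|q|\le2|q(t)|$ and stays in $B(x,r)$.

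For existence, consider the positive Lax--Oleinik problem
\[
 \max\Bigl\{e^{\lambda t}v(\xi(t))-\int_0^te^{\lambda s}\tfrac12|\dot\xi-b(\xi)|^2\,ds:\ \xi\in H^1([0,t],\R^n),\ \xi(0)=x\Bigr\}.
\]
The direct method gives a maximizer. With $q=\dot\xi-b(\xi)$ it solves \eqref{eq:Lie}. Comparison with the curves $\xi(s)+(s/t)z$ gives
\[
 v(\xi(t)+z)\le v(\xi(t))+q(t)\cdot z+O(|z|^2).
\]
Thus $q(t)$ is a supergradient at $\xi(t)$. In particular $|q(t)|\le\ell$, and so $\xi(t)\in\Omega$.

For uniqueness, take two characteristics as in (i) and put $d=q_1(0)-q_2(0)$. Gronwall's inequality gives, uniformly in $x$,
\[
 q_1(t)-q_2(t)=d+O(t|d|),\qquad \xi_1(t)-\xi_2(t)=td+O(t^2|d|).
\]
Inserting this in \eqref{eq:monotone} yields $t|d|^2\le Ct^2|d|^2$. Hence $d=0$ if $\delta$ is small enough.

Continuity at $t>0$ follows from uniqueness, \eqref{eq:M} and the closedness of the graph of $D^+v$. At $t=0$ it follows from $|y^x(t)-x|\le(\|b\|_\infty+2\ell)t$.

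Finally, suppose that $v$ is differentiable at $y^x(t)$ for some $t>0$. Then $q(t)=Dv(y^x(t))$, so $\xi$ is the last part of the calibrated curve ending at $y^x(t)$. Its lifetime exceeds $t$, because $\xi$ stays in $\Omega$. By Proposition~\ref{prop:calibrated}(ii), $v$ is differentiable at $x$. This proves (iii).
\end{proof}

\subsection{Shadowing for infinite time}
Along any characteristic,
\begin{equation}\label{eq:pullback}
 \frac{d}{ds}\Phi^{-s}(\xi(s))=D\Phi^{-s}(\xi(s))\,q(s),\qquad \|D\Phi^{s}\|\le e^{\kappa|s|}.
\end{equation}

\begin{Lem}\label{lem:decay}
\begin{enumerate}
\item If $(\xi,q)$ is a characteristic with $|q(0)|\le M$, then for $t\ge0$,
\[
 |q(t)|\le Me^{-(\lambda-\kappa)t},\qquad |\Phi^{-t}(\xi(t))-\xi(0)|\le\eps.
\]
\item If $\gamma$ is a calibrated curve ending at $x$ with lifetime $T$, then
\[
 |\gamma(-t)-\Phi^{-t}(x)|\le\eps\qquad\text{for every finite }t\in[0,T].
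\]
\item If $\Phi^{-s}(x)\in\Omega_\eps$ for $0\le s\le t$, then $|q|\le Me^{-(\lambda-\kappa)t}$ for all $q\in D^+v(x)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The first bound in (i) follows from the second equation in \eqref{eq:Lie}. By \eqref{eq:pullback}, the left side of the second bound is at most $\int_0^\infty Me^{-(\lambda-2\kappa)s}ds=\eps$.

Along a calibrated curve $|q|\le M$, by \eqref{eq:M} and continuity. So (ii) is (i) applied from the time $-t$.

For (iii), take first $q\in D^*v(x)$. The corresponding calibrated curve has $T>t$. Otherwise (ii) would place $\Phi^{-T}(x)$ within distance $\eps$ of $\partial\Omega$. Now apply (i) from the time $-t$, and take the convex hull.
\end{proof}

\begin{The}\label{thm:shadow}
Let $x_0\in\Sing(u)$. Assume that $\Phi^t(y)\in\Omega_\eps$ for all $t\ge0$ and all $y\in\overline B(x_0,3\eps)$. Then there are a continuous curve $x:[0,\infty)\to\Sing(u)$ with $x(0)=x_0$, and a point $y\in\overline B(x_0,2\eps)$, such that
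\begin{equation}\label{eq:shadow}
 |x(t)-\Phi^t(y)|\le8\eps\,e^{-(\lambda-3\kappa)t}\qquad\text{for all }t\ge0.
\end{equation}
In particular, the $\omega$-limit set of $y$ is contained in $\Sigma(u)$.
\end{The}

\begin{proof}Let $\delta$ be given by Proposition~\ref{prop:step} for $Q=\overline{\Omega_\eps}$, and put $t_k=k\delta$. As long as $x(t_k)\in Q$, define
\[
 x(t)=y^{x(t_k)}(t-t_k),\qquad z(t)=\Phi^{-t}(x(t)),\qquad t_k\le t\le t_{k+1}.
\]
Both curves are continuous, and $x(t)\in\Sing(u)$.

Suppose that $t\in(t_k,t_{k+1}]$ and $|z(t)-x_0|\le3\eps$. For $0\le s\le t$ we have $\Phi^{-s}(x(t))=\Phi^{t-s}(z(t))\in\Omega_\eps$, so Lemma~\ref{lem:decay}(iii) applies at $x(t)$. Let $(\xi,q)$ be the characteristic of Proposition~\ref{prop:step} from $x(t_k)$ to $x(t)$, parametrized on $[t_k,t]$. Its terminal momentum lies in $D^+v(x(t))$. Therefore
\[
 |q(s)|\le2Me^{-(\lambda-\kappa)t}\le2Me^{-(\lambda-\kappa)s}\qquad\text{for }t_k\le s\le t.
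\]
Integrating \eqref{eq:pullback} along $\xi$, we obtain
\begin{equation}\label{eq:increment}
 |z(t)-z(t_k)|\le2M\int_{t_k}^te^{-(\lambda-2\kappa)s}\,ds.
\end{equation}
Consequently, if $|z-x_0|\le3\eps$ on $[0,t]$, summation over the steps gives $|z(t)-x_0|\le2\eps$. By continuity, $z$ never leaves $\overline B(x_0,2\eps)$. Then $x(t_k)=\Phi^{t_k}(z(t_k))\in Q$ at every step. So the construction continues for all time, and \eqref{eq:increment} always holds.

It follows that $z(t_k)$ converges to a point $y$, with $|z(t_k)-y|\le2\eps e^{-(\lambda-2\kappa)t_k}$. For $t_k\le t\le t_{k+1}$,
\[
 |z(t)-y|\le4\eps e^{-(\lambda-2\kappa)t_k}\le8\eps e^{-(\lambda-2\kappa)t}.
\]
The map $\Phi^t$ is $e^{\kappa t}$-Lipschitz, which gives \eqref{eq:shadow}. The last assertion follows because $\Sigma(u)\cap Q$ is closed.
\end{proof}

\subsection{Singular spirals in the plane}
Let $\Omega\subset\R^2$ be bounded by a smooth Jordan curve. Let $K\subset\Omega$ be a Jordan curve, not necessarily smooth, and fix a point $o$ inside $K$. Let $\Gamma\subset\Omega$ be a closed curve that lies outside $K$ and has nonzero winding number about $o$. We impose three conditions on $b$.
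\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $K$ is invariant under the flow. There is a neighborhood $W$ of $\Gamma$ such that the forward orbits from $W$ stay in one compact subset of $\Omega$, and each of them has $\omega$-limit set $K$.
\item The backward orbit of each point of $\Gamma$ meets $\R^2\setminus\overline\Omega$.
\item At some point $z_*\in\partial\Omega$, the field $b$ points strictly out of $\Omega$.
\end{enumerate}
In the next two statements, the threshold for $\lambda$ depends only on $b$ and on these sets.

\begin{Lem}\label{lem:first}
Under \textup{(S1)--(S3)}, $\Gamma$ meets $\Sing(u)$ for all large $\lambda$.
\end{Lem}

\begin{proof}
By (S2) and compactness, there is $d_0>0$ such that every backward orbit from $\Gamma$ reaches a point at distance greater than $d_0$ from $\overline\Omega$. By (S3), we can fix $s_1>0$ with
\[
 \Phi^{s_1}(z_*)\notin\overline\Omega,\qquad \|b\|_\infty s_1<\tfrac12\dist(\Gamma,\partial\Omega).
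\]
Take $\lambda$ so large that
\[
 \eps<\min\bigl\{d_0,\ \dist(o,K),\ \tfrac12\dist(\Gamma,\partial\Omega),\ e^{-\kappa s_1}\dist(\Phi^{s_1}(z_*),\overline\Omega)\bigr\}.
\]

Suppose that $v$ is differentiable at every point of $\Gamma$. Then $Dv$ is continuous on $\Gamma$, so the calibrated curve $\gamma_x$ ending at $x\in\Gamma$ depends continuously on $x$. Its lifetime $T(x)$ is finite, by Lemma~\ref{lem:decay}(ii) and $\eps<d_0$. By Proposition~\ref{prop:calibrated}, $\gamma_x$ crosses $\partial\Omega$ transversally at the time $-T(x)$. Hence $T$ is continuous on $\Gamma$, and so is the map
\[
 e:\Gamma\to\partial\Omega,\qquad e(x)=\gamma_x(-T(x)).
\]

The backward orbits from $\Gamma$ remain outside the invariant curve $K$. Since $\eps<\dist(o,K)$, Lemma~\ref{lem:decay}(ii) shows that the homotopy $(s,x)\mapsto\gamma_x(-sT(x))$, $0\le s\le1$, avoids $o$. Thus $e$ has nonzero winding number about $o$. A loop in $\partial\Omega$ that omits a point is contractible in $\partial\Omega$, so $e$ is onto.

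Choose $x\in\Gamma$ with $e(x)=z_*$. Lemma~\ref{lem:decay}(ii) gives $\dist(\Gamma,\partial\Omega)\le\|b\|_\infty T(x)+\eps$, and hence $T(x)>s_1$. Lemma~\ref{lem:decay}(i), applied from the time $-T(x)$, gives
\[
 |\gamma_x(s_1-T(x))-\Phi^{s_1}(z_*)|\le e^{\kappa s_1}\eps.
\]
So $\gamma_x(s_1-T(x))\notin\overline\Omega$, which contradicts the definition of $T(x)$.
\end{proof}

\begin{The}\label{thm:spiral}
Under \textup{(S1)--(S3)}, for all large $\lambda$,
\[
 K\subset\overline{\Sing(u)}\qquad\text{and}\qquad\Haus^1(\Sing(u))=\infty.
\]
Moreover, $\Sing(u)$ contains pairwise disjoint compact connected sets $A_1,A_2,\dots$ with $\diam A_i\ge\frac12\diam K$ and $\max_{A_i}\dist(\cdot,K)\to0$.
\end{The}

\begin{proof}
For large $\lambda$, the closed $3\eps$-neighborhood of $\Gamma$ lies in $W$, and both $K$ and the forward orbits from $W$ lie in $\Omega_\eps$. Lemma~\ref{lem:first} provides a point $x_0\in\Gamma\cap\Sing(u)$. Theorem~\ref{thm:shadow} then gives a continuous curve $x(t)$ in $\Sing(u)$ whose set of limit points, as $t\to\infty$, is exactly $K$.

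At a point of $K$, Lemma~\ref{lem:decay}(iii) applies for every $t$. So $D^+v=\{0\}$ there, and the singular curve never meets $K$. We can therefore choose compact time intervals $J_1,J_2,\dots$ inductively so that
\[
 \diam x(J_i)\ge\tfrac12\diam K,\qquad
 \max_{t\in J_{i+1}}\dist(x(t),K)\le\tfrac12\min_{t\in J_i}\dist(x(t),K).
\]
The sets $A_i=x(J_i)$ have the required properties. Being connected, they satisfy $\Haus^1(A_i)\ge\diam A_i$.
\end{proof}

\section{The Li--Nirenberg problem}\label{sec:LN}

We pass from the plane to higher dimensions by rotation. For $n\ge3$, write $x=(x_1,x')\in\R\times\R^{n-1}$, and put
\[
 \Pi(x)=(x_1,|x'|),\qquad \widetilde A=\Pi^{-1}(A)\quad\text{for }A\subset\R^2.
\]

\begin{Lem}\label{lem:rotation}
Let $u$ be a planar solution as in Theorem~\ref{thm:spiral}, with $K\subset\{x_2>0\}$. Assume either that $\overline\Omega\subset\{x_2>0\}$, or that $\Omega$ is a disc and the problem is invariant under $x_2\mapsto-x_2$. Then $\tilde u=u\circ\Pi$ is the viscosity solution of \eqref{HJl} on $\widetilde\Omega$ with data
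\[
 \tilde f=f\circ\Pi,\qquad \tilde\beta=\bigl(\beta_1\circ\Pi,\ (\beta_2\circ\Pi)\,x'/|x'|\bigr).
\]
It satisfies $\widetilde K\subset\Sigma(\tilde u)$ and $\Haus^{n-1}(\Sing(\tilde u))=\infty$.
\end{Lem}

\begin{proof}
The function $\tilde u$ solves the equation almost everywhere, and it is locally semiconcave off the axis $\{x'=0\}$. In the symmetric case, $u$ is even in $x_2$ by uniqueness. Near a point of the axis, $u-C|x|^2$ is concave and even in $x_2$, hence nonincreasing in $|x_2|$. Its composition with $\Pi$ is therefore concave. Thus $\tilde u$ is locally semiconcave everywhere, and it is a viscosity solution.

The restriction of $\tilde u$ to each meridian half-plane is $u$. So $\tilde u$ is not differentiable at the rotated copies of the points of $\Sing(u)\cap\{x_2>0\}$. This gives $\widetilde K\subset\Sigma(\tilde u)$.

For large $i$, the set $A_i$ lies in a fixed half-plane $\{x_2\ge c\}$ with $c>0$. Some linear form $l_i$ of norm one maps it onto an interval $I_i$ of length at least $\frac12\diam K$. The maps $x\mapsto(l_i(\Pi(x)),x'/|x'|)$ are uniformly Lipschitz on $\{|x'|\ge c\}$, and they send $\widetilde A_i$ onto $I_i\times S^{n-2}$. Hence the disjoint compact sets $\widetilde A_i$ have $\Haus^{n-1}$-measure bounded below by a positive constant.
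\end{proof}

\subsection{Singular sets of almost full volume}

\begin{The}\label{thm:volume}
Let $\Omega\subset\R^n$, $n\ge2$, be a smooth bounded domain, and let $\lambda>0$ and $0<\eta<1$. There is $f\in C^\infty(\overline\Omega)$, positive on $\overline\Omega$, such that the unique viscosity solution of
\[
 \lambda u+\tfrac12|Du|^2=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\]
satisfies $\Leb^n(\Sigma(u))\ge(1-\eta)\Leb^n(\Omega)$ and $\Haus^{n-1}(\Sing(u))=\infty$.
\end{The}

\begin{proof}
Fix $\eta'\in(0,1)$ with $(1-\eta')^3\ge1-\eta$. We first construct a planar example on an auxiliary domain $\Omega_0$, for an auxiliary discount factor $\lambda_0$.

\emph{Step 1. Spiralling gradient lines.} By Osgood's construction \cite{Osgood}, the open unit square contains a Jordan curve $K$ of area greater than $1-\eta'$. Let $E$ be the exterior of $K$, and let $\varphi:\{|\zeta|>1\}\to E$ be a conformal map fixing $\infty$. By Carath\'eodory's theorem it extends continuously to the unit circle, which it maps homeomorphically onto $K$. We use the conformal coordinates $(\rho,\theta)$ on $E$ given by $\zeta=e^{\rho+i\theta}$, $\rho>0$. Define
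\[
 m(\rho)=\frac1\rho-\rho,\qquad \chi=m(\rho)-\theta,\qquad \Psi=m(\rho)+2\sin\chi.
\]
Then $m'<0$, and
\begin{equation}\label{eq:Psi}
 \Psi_\rho=m'(\rho)(1+2\cos\chi),\qquad \Psi_\theta=-2\cos\chi.
\end{equation}
So $\Psi$ has no critical point. Since $|\Psi-m|\le2$, the map $\Psi:E\to\R$ is proper, and $\Psi\to+\infty$ at $K$.

The coordinates are conformal. Hence the Euclidean gradient lines of $\Psi$ are, up to an increasing change of time, the solutions of $\dot\rho=\Psi_\rho$, $\dot\theta=\Psi_\theta$. With $\theta$ lifted to $\R$, they satisfy
\[
 \dot\chi=m'(\rho)^2(1+2\cos\chi)+2\cos\chi.
\]
The right side is positive when $\chi\in\pi/2+2\pi\mathbb Z$, and negative when $\chi\in\pi+2\pi\mathbb Z$. Thus $\chi$ is bounded on each forward gradient line. On such a line $\Psi\to+\infty$, because $\Psi$ is proper and has no critical point. Therefore $\rho\to0$ and $\theta=m-\chi\to+\infty$. The limit set of every forward gradient line is consequently all of $K$.

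\emph{Step 2. A smooth potential.} Let $\vartheta(s)=e^{-1/s}$ for $s>0$, and $\vartheta(s)=0$ otherwise. For $j\ge1$, the function $\vartheta(j-\Psi)$ vanishes near $K$. Its extension by zero, which we call $g_j$, is smooth on $\R^2$. Choose $c_j\in(0,2^{-j-1}]$ with $c_j\|g_j\|_{C^j(B(0,j))}\le2^{-j}$, and put
\[
 U=1-\sum_{j\ge1}c_jg_j.
\]
Then $U\in C^\infty(\R^2)$, $\frac12\le U\le1$, and $DU=0$ on $K$. On $E$,
\[
 DU=\Bigl(\sum_{j\ge1}c_j\vartheta'(j-\Psi)\Bigr)D\Psi
\]
is a positive multiple of $D\Psi$.

Let $\Omega_0$ be the domain enclosed by the curve $\{\rho=\rho_0\}$, where $\rho_0$ is so small that $\overline{\Omega_0}$ lies in the open unit square. Let $b$ be a smooth compactly supported field that equals $DU$ near $\overline{\Omega_0}$. Choose $\rho_1$ with $m(2\rho_1)>m(\rho_0)+5$, and set
\[
 \Gamma=\{\rho=\rho_1\},\qquad W=\{\rho_1/2<\rho<2\rho_1\}.
\]
The function $\Psi$ increases along orbits. So the forward orbits from $W$ stay in $\{m\ge m(\rho_0)+1\}$, whose closure is compact in $\Omega_0$. Together with Step~1, this gives (S1). A backward orbit from $\Gamma$ that remained in $\overline{\Omega_0}$ would stay in a compact subset of $E$. There $\Psi$ would decrease at a definite rate, which is impossible. This gives (S2). At a point of $\partial\Omega_0$ with $\cos\chi=-1$, formula \eqref{eq:Psi} gives $\Psi_\rho>0$, which is (S3).

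We now apply Theorem~\ref{thm:spiral} in the case \eqref{eq:case-grad}, with one large value $\lambda_0$. If $n\ge3$, we first translate the square to $(0,1)\times(R,R+1)$, where $(R/(R+1))^{n-2}\ge1-\eta'$, and then apply Lemma~\ref{lem:rotation}. In every dimension we obtain a smooth bounded domain $D\subset\R^n$, a positive $f_0\in C^\infty(\overline D)$, and a solution $u_0$ of
\[
 \lambda_0u_0+\tfrac12|Du_0|^2=f_0\quad\text{in }D
\]
such that $\Leb^n(\Sigma(u_0))\ge(1-\eta')^2\Leb^n(D)$ and $\Haus^{n-1}(\Sing(u_0))=\infty$. By Proposition~\ref{prop:calibrated}, $u_0$ is positive and locally semiconcave in $D$, and it is smooth outside a compact subset of $D$.

\emph{Step 3. Scaling and gluing.} By Vitali's covering theorem, there are finitely many sets $D_i=x_i+r_iD$, with disjoint closures contained in $\Omega$, whose total volume is at least $(1-\eta')\Leb^n(\Omega)$. On $D_i$ put
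\[
 u_i(x)=\frac{\lambda r_i^2}{\lambda_0}\,u_0\Bigl(\frac{x-x_i}{r_i}\Bigr),\qquad
 f_i(x)=\frac{\lambda^2r_i^2}{\lambda_0^2}\,f_0\Bigl(\frac{x-x_i}{r_i}\Bigr).
\]
Then $\lambda u_i+\frac12|Du_i|^2=f_i$, and $u_i$ is smooth outside a compact set $Q_i\subset D_i$. Take $\zeta_i\in C_c^\infty(D_i)$ with $0\le\zeta_i\le1$ and $\zeta_i=1$ near $Q_i$. Take $g\in C^\infty(\overline\Omega)$ with $g>0$ in $\Omega$, and with $g=0$ and $Dg\ne0$ on $\partial\Omega$. Define
\[
 u=\sum_i\zeta_iu_i+\Bigl(1-\sum_i\zeta_i\Bigr)g.
\]
This function is positive and locally semiconcave in $\Omega$. It vanishes on $\partial\Omega$ and is smooth off $\bigcup_iQ_i$.

Set $f=\lambda u+\frac12|Du|^2$ off $\bigcup_iQ_i$, and $f=f_i$ near $Q_i$. The two definitions agree where both apply. So $f$ is smooth and positive on $\overline\Omega$. The function $u$ solves the equation almost everywhere, and hence it is the viscosity solution. Finally, $\Sigma(u)\supset\bigcup_i\Sigma(u_i)$ and $\Sing(u)\supset\Sing(u_1)$.
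\end{proof}

\subsection{Large discount factors}
In Theorem~\ref{thm:volume} the function $h$ depends on $\lambda$, and its construction uses flat functions. We now fix one polynomial $h$ and let $\lambda$ vary, as in (Q2).

\begin{The}\label{thm:large}
Let $B\subset\R^n$, $n\ge2$, be the unit ball. There are a polynomial vector field $b$ and a number $\lambda_1>0$ such that, for every $\lambda\ge\lambda_1$, the unique viscosity solution of
\begin{equation}\label{eq:large}
 \lambda u+\tfrac12|Du|^2+b(x)\cdot Du=1\quad\text{in }B,\qquad u=0\quad\text{on }\partial B,
\end{equation}
satisfies $\Haus^{n-1}(\Sing(u))=\infty$. For $n=2$, the set of smooth fields that admit such a $\lambda_1$ has nonempty interior in the $C^1$ topology.
\end{The}

\begin{proof}
It suffices to work on the ball of radius $10$, since the substitution $u(10x)/10$ replaces $\lambda$ by $10\lambda$ and $b(x)$ by $b(10x)$.

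Let $\Omega=B(0,10)\subset\R^2$ and $o=(0,8)$, and let $(r,\theta)$ be polar coordinates about $o$. For $\sigma>0$, choose a smooth field $b_0$ that is supported in $B(o,6)\cup B(-o,6)$, is invariant under $x_2\mapsto-x_2$, and is given by
\[
 \dot r=\sigma(1-r),\qquad \dot\theta=1\qquad\text{on }\{\tfrac12\le r\le5\}.
\]
Put $\Gamma=\{r=3/2\}$ and $W=\{3/4<r<7/4\}$. Then $\overline W\subset\Omega$.

Fix $z_*=(z_1,z_2)\in\partial\Omega$ with $z_1>0$ and $|z_*-o|<4$. We have
\[
 b_0(z_*)\cdot z_*=8z_1+O(\sigma).
\]
Choose $\sigma$ so small that this is positive and $1+e^{2\pi\sigma}<5$. Then (S3) holds.

On a backward orbit from $\Gamma$ we have $r=1+\frac12e^{\sigma s}$ at the time $-s$. Within one turn after passing $r=2$, the orbit meets the vertical ray above $o$, at a point with $2<r<5$. This point is outside $\overline\Omega$. So (S2) holds, with a uniform bound on the time. Both (S2) and (S3) therefore persist under small perturbations of $b_0$.

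For $b_0$, the return map to a radial segment of $\overline W$ is $r\mapsto1+e^{-2\pi\sigma}(r-1)$. If $b$ is $C^1$-close to $b_0$, then $\overline W$ is still forward invariant, $\theta$ still increases there, and the return map is still a contraction. All orbits in $W$ then converge to one periodic orbit $K$, which is close to $\{r=1\}$. Thus (S1) holds as well. Theorem~\ref{thm:spiral}, in the case \eqref{eq:case-drift}, gives the planar statement for every smooth $b$ that is $C^1$-close to $b_0$ on $\overline B(0,20)$. The field can be cut off outside that disc.

Now approximate $b_0$ in $C^1(\overline B(0,20))$ by a polynomial field, and average this field with its reflection. The result has the form
\[
 b(x)=\bigl(B_1(x_1,x_2^2),\ x_2B_2(x_1,x_2^2)\bigr)
\]
with polynomials $B_1$ and $B_2$. For $n\ge3$, the rotated field $\bigl(B_1(x_1,|x'|^2),B_2(x_1,|x'|^2)x'\bigr)$ is again polynomial. Lemma~\ref{lem:rotation} completes the proof.
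\end{proof}

\subsection{Finite measure}
In the degenerate case of (Q3), the slices $\{p:H(t,p)\le1\}$ shrink to a point as $t\uparrow\bar t$. We remove this degeneracy by taking a square root of $\bar t-u$. The new equation need not be convex or monotone in the unknown, which is why Section~\ref{subsec:arrival} assumes neither.

\begin{The}\label{thm:finite}
Let $\Omega$ be a bounded $C^{2,1}$ domain, and let $H$ satisfy \textup{(H1)--(H3)}. Assume that there is $\bar t>0$ with $H(x,\bar t,0)=1$ for all $x\in\overline\Omega$, and put $b(x)=H_p(x,\bar t,0)$. Assume one of the following.
\begin{enumerate}
\item $b\equiv0$ on $\overline\Omega$.
\item No orbit of $b$ stays in $\overline\Omega$ for all negative times.
\end{enumerate}
Then \eqref{HJ} has a viscosity solution $u$, with $0<u\le\bar t$ in $\Omega$, such that $\Haus^{n-1}(\Sigma(u))<\infty$.
\end{The}

\begin{proof}
For $x\in\overline\Omega$ and $0\le t<\bar t$, the point $(t,0)$ lies in the open convex set $V_x$. The slice
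\[
 Z(x,t)=\{p:H(x,t,p)\le1\}
\]
is therefore compact and convex, and it contains $0$ in its interior. Its boundary is smooth and positively curved, and $H_p\cdot p>0$ there. The tangent plane to $S_x$ at $(\bar t,0)$ supports $V_x$, so
\begin{equation}\label{eq:support}
 b(x)\cdot p\le H_t(x,\bar t,0)(\bar t-t)\qquad\text{for }(t,p)\in\overline{V_x}.
\end{equation}
The inequality is strict at the origin. Hence $H_t(x,\bar t,0)>0$.

We shall twice extend a smooth family of norms given for $(x,t)$ near a compact set. This is done by replacing $F^2$ with $\zeta F^2+(1-\zeta)|p|^2$, where $\zeta(x,t)$ is a cutoff function equal to one near that set.

\emph{Case \textup{(i)}.} The tangent plane at $(\bar t,0)$ is $\{t=\bar t\}$, so (H1) gives $H_{pp}(x,\bar t,0)>0$. Put $a=\sqrt{\bar t}$. For $x\in\overline\Omega$ and $0<\sigma\le a$, define
\[
 G(x,\sigma,q)=\sigma^{-2}\bigl(H(x,\bar t-\sigma^2,2\sigma q)-1\bigr).
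\]
The expression in parentheses and its first $\sigma$-derivative vanish at $\sigma=0$. Taylor's formula with integral remainder therefore extends $G$ smoothly to all $(x,\sigma)$ near $\overline\Omega\times[0,a]$. For $x\in\overline\Omega$,
\[
 G(x,0,q)=2H_{pp}(x,\bar t,0)q\cdot q-H_t(x,\bar t,0).
\]
The set $\{q:G(x,\sigma,q)\le0\}$ equals $(2\sigma)^{-1}Z(x,\bar t-\sigma^2)$ for $\sigma>0$, and it is an ellipsoid for $\sigma=0$. In both cases, $G$ has exactly one zero on each ray from the origin, and this zero is simple. By the implicit function theorem, the gauge of this set extends smoothly to a neighborhood of $\overline\Omega\times[0,a]$. Its square has a positive definite Hessian for $q\ne0$. Hence there is a family of norms $F$ such that
\[
 \{q:F(x,s,q)\le1\}=\{q:G(x,a-s,q)\le0\}\qquad\text{for }x\in\overline\Omega,\ 0\le s\le a.
\]
Let $w$ be its arrival time, and put
\begin{equation}\label{eq:sqrt}
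 u=\bar t-\bigl((a-w)_+\bigr)^2.
\end{equation}
Then $u=0$ on $\partial\Omega$, and $0<u\le\bar t$ in $\Omega$.

On $\{w<a\}$, formula \eqref{eq:sqrt} is a smooth increasing change of unknown, and it turns $F(x,w,Dw)=1$ into $H(x,u,Du)=1$. At a point of $\{w\ge a\}$, the Lipschitz continuity of $w$ shows that $u$ is differentiable, with $u=\bar t$ and $Du=0$. The equation holds classically at such a point. Thus $u$ is a viscosity solution of \eqref{HJ}.

The function $s\mapsto((a-s)_+)^2$ is $C^{1,1}$, so $\Sigma(u)\subset\Sigma(w)$. Corollary~\ref{cor:arrival} gives $\Haus^{n-1}(\Sigma(w))<\infty$.

\emph{Case \textup{(ii)}.} By compactness, there is $S$ such that every backward orbit from $\Omega$ reaches $\partial\Omega$ within time $S$. Let $C=\max_{\overline\Omega}H_t(\cdot,\bar t,0)$, and choose $t_*$ with
\[
 \bar t(1-e^{-CS})<t_*<\bar t.
\]
Let $F$ be a family of norms whose unit ball is $Z(x,t)$ for $x\in\overline\Omega$ and $0\le t\le t_*$. Let $w$ be its arrival time.

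Given $x\in\Omega$, follow the orbit of $b$ from $\partial\Omega$ to $x$, and solve \eqref{eq:Cara} along it with $z(0)=0$. By \eqref{eq:support}, $\dot z\le C(\bar t-z)$ as long as $z\le t_*$. So $z$ stays below $t_*$, and $w(x)<t_*$. Therefore $u=w$ solves \eqref{HJ}, and Corollary~\ref{cor:arrival} applies again.
\end{proof}

\begin{Cor}\label{cor:conjecture}
Let $\Omega$ be a bounded $C^{2,1}$ domain.
\begin{enumerate}
\item If $H=H(t,p)$ satisfies \textup{(H1)--(H3)}, then \eqref{HJ} has a positive viscosity solution with $\Haus^{n-1}(\Sigma(u))<\infty$, whether $\bar t<\hat t$ or $\bar t=\hat t$.
\item Let $h(x,p)$ be smooth and uniformly superlinear in $p$, with $h_{pp}>0$ and $h(x,p)\ge h(x,0)=0$. Then the solution of \eqref{HJ} for $H=\lambda t+h$ satisfies $\Haus^{n-1}(\Sigma(u))<\infty$ for every $\lambda>0$.
\end{enumerate}
\end{Cor}

\begin{proof}
In (i) the field $b$ is constant. It vanishes exactly when the tangent plane at $(\bar t,0)$ is $\{t=\bar t\}$, that is, when $\bar t=\hat t$. Otherwise its orbits are straight lines, which leave $\overline\Omega$. In (ii) we have $\bar t=1/\lambda$ and $b\equiv0$, and the solution is unique because $\lambda>0$.
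\end{proof}

\begin{Rem}
Case (ii) of Theorem~\ref{thm:finite} is the variable-coefficient form of \cite[Proposition~1.4]{LN}, and we include it for comparison. The case left open in \cite{LN} is contained in case (i).

Neither hypothesis of the theorem can be dropped. The Hamiltonian of Theorem~\ref{thm:volume} satisfies $H_p(x,t,0)\equiv0$, but the equation has no constant solution. Equation \eqref{eq:large} has the constant solution $1/\lambda$, but its drift has a periodic orbit. We do not decide whether analytic data can produce a singular set of positive Lebesgue measure in \eqref{HJ}.
\end{Rem}

\appendix
\section{The cut time of the arrival function}\label{app:A}

We use the notation of Section~\ref{subsec:arrival}. When $F$ does not depend on $t$, the next proposition is contained in \cite[Theorem~1.1]{LN}. We need it with arbitrary dependence on $t$, so we give a proof. Constants depend only on $F$ and $\Omega$.

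\begin{Pro}\label{prop:Lipschitz}
The cut time $\tau$ is Lipschitz on $\partial\Omega$.
\end{Pro}

\begin{proof}
Put $T=\max_{\overline\Omega}w$, so that $3\varrho\le\tau\le T$. For $2\varrho\le t\le T+2$ and $y\in\partial\Omega$, let
\[
 \xi_{t,y}(s)=X(\varrho+s(t-\varrho),y),\qquad 0\le s\le1.
\]
We regard these curves as points of $C^1([0,1],\R^n)$, with norm $\|\cdot\|$. They form a bounded set, and their speeds are at least $2c_0$ for some $c_0>0$. They are Lipschitz in $(t,y)$ and smooth in $t$, with uniformly bounded derivatives.

\emph{Step 1. The action functional.} Multiplying $w$ by a cutoff function, we obtain a compactly supported $\phi\in C^{2,1}(\R^n)$ that equals $w$ near $\Omega\cap\{w=\varrho\}$. Multiply $F^*(x,t,a)$ by a smooth function of $a$ that vanishes near $0$ and equals $1$ for $|a|\ge c_0$. Let $\widehat E_\xi(r)$ be the corresponding endpoint map of \eqref{eq:Cara}. It is a smooth function of $(\xi,r)$, and each of its derivatives is bounded on bounded sets. Put
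\[
 \mathcal A(\xi)=\widehat E_\xi(\phi(\xi(0))).
\]
This functional is $C^{2,1}$ on bounded sets. By \eqref{eq:domination}, there is $r_1>0$ such that
\begin{equation}\label{eq:competitor}
 w(\xi(1))\le\mathcal A(\xi)\qquad\text{whenever }\|\xi-\xi_{t,y}\|\le r_1\text{ for some }(t,y).
\end{equation}
We claim that
\begin{equation}\label{eq:firstvar}
 \mathcal A(\xi_{t,y})=t,\qquad D\mathcal A(\xi_{t,y})\theta=P(t,y)\cdot\theta(1).
\end{equation}
Parametrize the curve by the time of \eqref{eq:XP}. The first identity follows from $F^*(X,t,\dot X)=1$. Along the curve, duality gives $F^*_a=P$, $F^*_x=-F_x$ and $F^*_t=-F_t$. Hence the variation $\delta z$ of the solution of \eqref{eq:Cara} satisfies
\[
 \frac d{dt}(\delta z-P\cdot\theta)=-F_t\,(\delta z-P\cdot\theta).
\]
The initial value is zero, because $D\phi=P$ at the initial point. This proves the second identity.

For $\theta$ in a bounded set with $\theta(1)=0$, define
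\[
 J(t,y)=\mathcal A(\xi_{t,y}+\theta)-t
 =\int_0^1(1-r)\,D^2\mathcal A(\xi_{t,y}+r\theta)[\theta,\theta]\,dr,
\]
where the second equality uses \eqref{eq:firstvar}. The point $\xi_{t,y}(0)$ does not depend on $t$. So differentiation in $t$ never falls on $\phi$, and we obtain
\begin{equation}\label{eq:J}
 |J|+|J_t|+|J_{tt}|\le C\|\theta\|^2,\qquad |J(t,y)-J(t,y')|\le C\|\theta\|^2|y-y'|.
\end{equation}

\emph{Step 2. A competitor beyond the cut time.} Fix $y_0\in\partial\Omega$. Take $t_0\in(\tau(y_0),T+1]$ so close to $\tau(y_0)$ that $x_0=X(t_0,y_0)$ lies in $\Omega$ and $t_1=w(x_0)>2\varrho$. Then $\Delta=t_0-t_1>0$. By Proposition~\ref{prop:arrival}(i), $x_0=X(t_1,y_1)$ for some $y_1$. Put
\[
 P_i=P(t_i,y_i),\qquad \theta=\xi_{t_1,y_1}-\xi_{t_0,y_0}.
\]
We have $\theta(1)=0$ and $J(t_0,y_0)=-\Delta$. The two curves are obtained by solving \eqref{eq:XP} backward from $(t_i,x_0,P_i)$. Therefore $\|\theta\|\le C(|P_1-P_0|+\Delta)$. Since $\Delta$ is bounded,
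\begin{equation}\label{eq:theta}
 \|\theta\|^2\le C(|P_1-P_0|^2+\Delta).
\end{equation}

Apply \eqref{eq:firstvar} at $\xi_{t_1,y_1}$, and use $F_p(x_0,t_0,P_0)\cdot P_0=1$. This gives
\[
 J_t(t_0,y_0)=P_1\cdot\dot X(t_0,y_0)-1=F_p(x_0,t_0,P_0)\cdot(P_1-P_0).
\]
The function $\frac12F^2(x_0,t_0,\cdot)$ is uniformly convex, and $F(x_0,t_0,P_0)=1=F(x_0,t_1,P_1)$. Hence
\[
 J_t(t_0,y_0)\le\tfrac12F^2(x_0,t_0,P_1)-\tfrac12-c|P_1-P_0|^2\le C\Delta-c|P_1-P_0|^2.
\]
Combining this with \eqref{eq:theta} and $J(t_0,y_0)=-\Delta$, we find constants $k_1,c_1>0$ such that
\begin{equation}\label{eq:Jt}
 J_t(t_0,y_0)+k_1J(t_0,y_0)\le-c_1\|\theta\|^2.
\end{equation}

\emph{Step 3. Moving the competitor.} For $0\le s\le1$, Taylor's formula, \eqref{eq:J} and \eqref{eq:Jt} give
\[
 e^{k_1s}J(t_0+s,y)\le-\Delta+\|\theta\|^2\bigl(-c_1s+C_2s^2+C_2|y-y_0|\bigr).
\]
Put $\Lambda=2C_2/c_1$ and $s=\Lambda|y-y_0|$. There is $r_0>0$, independent of $y_0$ and $t_0$, with the following properties whenever $|y-y_0|\le r_0$. The number $s$ is at most one, the expression in parentheses is nonpositive, and $\xi_{t_0+s,y}+\theta$ lies within distance $r_1$ of $\xi_{t_1,y_1}$. Then \eqref{eq:competitor} gives
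\[
 w(X(t_0+s,y))\le t_0+s+J(t_0+s,y)<t_0+s.
\]
Thus $\tau(y)\le t_0+\Lambda|y-y_0|$. Let $t_0\downarrow\tau(y_0)$, and then exchange the roles of $y$ and $y_0$.
\end{proof}

The last step uses the observation, made for contact equations in \cite[Proposition~4.2]{CCS}, that before the cut time the solution is touched from below by a positive evolution.

\begin{Cor}\label{cor:arrival}
The singular set of $w$ in $\Omega$ satisfies $\Haus^{n-1}(\Sigma(w))<\infty$.
\end{Cor}

\begin{proof}
The set $\mathcal C=\{X(\tau(y),y):y\in\partial\Omega\}$ is a Lipschitz image of $\partial\Omega$. It is therefore compact and has finite $\Haus^{n-1}$-measure. We show that $\Sigma(w)\subset\mathcal C$.

Let $B$ be a closed ball in $\Omega\setminus\mathcal C$. The pairs $(t,y)$ with $0\le t\le\tau(y)$ and $X(t,y)\in B$ form a compact set, on which $0<t<\tau(y)$. So $\delta\le t\le\tau(y)-\delta$ on this set, for some $\delta>0$.

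Write $x\in B$ as $X(t,y)$ with $t=w(x)$. For $0\le s\le1$, put
\[
 \xi_z^-(s)=X(t-\delta+s\delta,y)+sz,\qquad \xi_z^+(s)=X(t+s\delta,y)+(1-s)z.
\]
Applying \eqref{eq:domination} to these two curves gives
\[
 E_{\xi_z^+}^{-1}(t+\delta)\le w(x+z)\le E_{\xi_z^-}(t-\delta),
\]
with equality throughout at $z=0$. For $|z|\le c\delta$, the speeds of both curves are bounded away from zero. Both bounds are then smooth in $z$, with second derivatives bounded uniformly in $x\in B$. Hence $w$ is locally semiconcave and semiconvex in the interior of $B$, and so it is locally $C^{1,1}$ there.
\end{proof}

\section{Proofs of the preliminary results}\label{app:B}

\subsection*{Proof of Proposition~\ref{prop:calibrated}}
Uniqueness is the comparison principle for $\lambda>0$. The solution is the value function
\[
 u(x)=\inf\int_{-T}^0e^{\lambda s}\Bigl(\tfrac12|\dot\xi-\beta(\xi)|^2+f(\xi)\Bigr)ds,
\]
see \cite[Chapter~5]{Lions}. The infimum is over $T\in[0,\infty]$ and over curves in $\overline\Omega$ with $\xi(0)=x$, subject to $\xi(-T)\in\partial\Omega$ when $T<\infty$. This function is Lipschitz. It is positive in $\Omega$, because the integrand is at least $ce^{\lambda s}(1+|\dot\xi|)$.

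Semiconcavity and assertion (ii) are local. By dynamic programming, on compact subsets of $\Omega$ and for short times, $e^{\lambda t}v(x)$ is the value function of a finite-horizon problem with Lagrangian $e^{\lambda t}\frac12|\dot\xi-b(\xi)|^2$. Such a function is locally semiconcave. Its reachable gradients are the terminal momenta of the minimizers, and it is differentiable at the interior points of a minimizer, with gradient equal to the momentum. See \cite[Section~6.4]{CS}, or \cite[Theorem~2.10]{CCS} for the contact formulation. Iterating this statement backward along $\gamma$ gives (ii).

For (i), compare the lower bound on the integrand with $u(x)\le C\dist(x,\partial\Omega)$. It follows that, as $x\to\partial\Omega$, the duration and the length of the minimizers tend to zero. Variation of the initial point and of the initial time shows that the initial momentum is $\mu\nu$, where $\nu$ is the inner normal and $\frac12\mu^2+\mu\,\beta\cdot\nu=f$. The minimizer enters $\Omega$, so $\mu$ is the positive root. Thus
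\[
 (\beta+\mu\nu)\cdot\nu=\sqrt{(\beta\cdot\nu)^2+2f}>0.
\]
These Cauchy data are smooth and noncharacteristic. Their characteristics foliate a collar of $\partial\Omega$, and on a smaller collar $u$ is the corresponding classical solution.\qed

\subsection*{Proof of Proposition~\ref{prop:arrival}}
The norm $F^*$ is uniformly comparable to the Euclidean norm. So $w$ is comparable to $\dist(\cdot,\partial\Omega)$, and \eqref{eq:domination} makes it Lipschitz.

By scalar comparison, $w(x)$ is the least time in which $x$ can be reached from $\partial\Omega$, starting at time $0$, under the constraint $F^*(\xi,t,\dot\xi)\le1$. The velocity sets are compact and convex, so an optimal trajectory exists. It does not meet $\partial\Omega$ at a positive time, since the endpoint maps are strictly increasing.

Let $x\in\Omega$. The maximum principle in Hamiltonian form \cite[Chapter~3]{Clarke} gives a nonvanishing arc $p$ with $\dot\xi=F_p$ and $\dot p=-F_x$, such that $p(0)$ is normal to $\partial\Omega$. Since $p\cdot\dot\xi>0$ and the curve enters $\Omega$, the vector $p(0)$ points inward. The normalized arc $P=p/F(\xi,t,p)$ solves \eqref{eq:XP}. This proves (i).

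One always has $w(X(t,y))\le t$. If the inequality is strict at some time, then \eqref{eq:domination} makes it strict at all later times. Hence equality holds on $[0,\tau(y)]$. In particular the curve, which enters $\Omega$ at time $0$, does not return to $\partial\Omega$ on this interval. This proves (ii).

Applying \eqref{eq:domination} to short segments ending at $x$ gives $F(x,w(x),p)\le1$ for $p\in D^+w(x)$. For $p\in D^-w(x)$, the curve in (i) gives $p\cdot\dot X\ge1$, and hence $F(x,w(x),p)\ge1$. Thus $w$ is a viscosity solution.

Finally, $\nu$ is of class $C^{1,1}$, so $(X,P)$ is $C^{1,1}$ in $(t,y)$. Since $\dot X(0,y)\cdot\nu(y)>0$, the map $X$ is a $C^{1,1}$ diffeomorphism from $[0,3\varrho]\times\partial\Omega$ onto a collar of $\partial\Omega$ when $\varrho$ is small. Injectivity and (i) give $w(X(t,y))=t$ there, and they show that the collar is $\overline\Omega\cap\{w\le3\varrho\}$. By \eqref{eq:XP} and homogeneity,
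\[
 P\cdot\dot X=1,\qquad \frac d{dt}(P\cdot X_y)=-F_t\,P\cdot X_y.
\]
Also $P\cdot X_y=0$ at $t=0$. Therefore $Dw=P\circ X^{-1}$ on the collar. This map is $C^{1,1}$, which proves (iii).\qed

\end{document}
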